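\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[left=3cm,top=2cm,right=2.3cm,nohead]{geometry}
\newtheorem{define}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tail}{Tail}
\def\R{\mathbb R}
\def\PP{\mathbf P}
\def\WW{\mathbf W}
\def\G{\mathcal G}
\def\HH{\mathcal H}

\begin{document}
\title{Green function estimates for the fractional $p$-Laplacian\\ and singular problems with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided potential estimates up to the boundary for the equation $(-\Delta)^s_pu=f\geq0$ in a $C^{1,1}$ domain, for all $s\in(0,1)$, all $p>1$ and all locally integrable data. They show that the boundary behavior is governed by a \emph{linear} potential which does not depend on $p$. For instance, if $0\le f\le Cd^{-s}$, where $d$ is the distance to the boundary, then $(u/d^s)^{p-1}$ is pointwise comparable to $v/d^s$, where $v$ is the Green potential of $f$ for the fractional Laplacian. We deduce a necessary and sufficient condition on $f$ for the estimate $u\le Cd^s$. For the singular problem $(-\Delta)^s_pu=Ku^{-\gamma}$ we prove uniqueness for every weight $K$. For every weight $K\le Cd^{-s(1-\gamma)}$ we determine the solution up to constant factors, and we characterize those for which $u\in C^s(\R^N)$ and those for which $u/d^s\in C(\overline\Omega)$.
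\end{abstract}

\section{Introduction}
This paper concerns the boundary behavior of solutions to
\begin{equation*}
(P)\ \left\{
\begin{alignedat}{2}
(-\Delta)^s_pu&=\frac{K(x)}{u^\gamma},\quad u>0&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{in }\R^N\setminus\Omega .
\end{alignedat}\right.
\end{equation*}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^{1,1}$ domain, $s\in(0,1)$, $p\in(1,\infty)$ and $\gamma\ge0$. The weight $K\not\equiv0$ is any nonnegative function in $L^1_{loc}(\Omega)$. With $[t]^{p-1}=|t|^{p-2}t$, the operator is
$$(-\Delta)^s_pu(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{[u(x)-u(y)]^{p-1}}{|x-y|^{N+sp}}\,dy .$$
The main difficulty is already present for $\gamma=0$, that is, for the Dirichlet problem
$$(S)\qquad(-\Delta)^s_pu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega .$$
Throughout, $d(x)=\dist(x,\R^N\setminus\Omega)$.

\subsection{State of the art}
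For $p=2$, Chen and Song \cite{CS} and Kulczycki \cite{Ku} proved that the Green function of $(S)$ is comparable to
\begin{equation}\label{green}
\frac{d^s(x)\,d^s(y)}{|x-y|^{N-2s}\,\varrho(x,y)^{2s}},\qquad\text{where }\ \varrho(x,y):=|x-y|+d(x)+d(y).
\end{equation}
This reduces questions on the size of solutions to the computation of integrals. Adimurthi, Giacomoni and Santra \cite{AGS} found in this way the exact boundary rate for $(P)$ when $p=2$ and $K$ is comparable to $d^{-\delta}$. For the corresponding problem in a half-space, see \cite{GZ}.

For $p\ne2$, the Wolff potential replaces the Green function in the interior. This was shown by Kilpel\"ainen and Mal\'y \cite{KM} for the $p$-Laplacian, and by Kuusi, Mingione and Sire \cite{KMS} and Kim, Lee and Lee \cite{KLL} in the nonlocal case. These estimates do not give the rate of decay at the boundary, which has been studied by means of barriers. For bounded $f$, Iannizzotto, Mosconi and Squassina \cite{IMS} proved that $|u|\le Cd^s$, and $u/d^s$ is H\"older continuous by \cite{IMS2,IM}. Recently, Iannizzotto and Mosconi \cite{IM2} obtained almost optimal results for $f\in L^q(\Omega)$, the threshold for the rate $d^s$ being $q=N/s$. Nonsmooth domains are considered in \cite{BQ,Ny}.

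The singular problem with $p\neq2$ was studied by Canino, Montoro, Sciunzi and Squassina \cite{CMSS}. Our starting point is the work of Arora, Giacomoni and Warnault \cite{AGW} on weights comparable to $d^{-\delta}$, $0\le\delta<sp$. They identify the lack of a Green representation as the main obstacle and construct barriers instead. This gives the exact rate $d^{(sp-\delta)/(p-1+\gamma)}$ if $\delta>s(1-\gamma)$, and the bounds $cd^s\le u\le C_\epsilon d^{s-\epsilon}$ if $\delta\le s(1-\gamma)$. They prove uniqueness for $\delta<1+s-\frac1p$.

We show here that \eqref{green} does have a counterpart for every $p$, and that its boundary part is linear. To our knowledge, neither a two-sided potential estimate up to the boundary nor a characterization of the data with $u\le Cd^s$ was available for $p\ne2$. The appearance of a linear potential recalls the interior gradient bound of Kuusi and Mingione \cite{KuM} for the $p$-Laplacian, although our estimate is two-sided and the method is different.

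\subsection{Function spaces and preliminaries}
For a function $g$ we write $\hat g(x,y)=g(x)-g(y)$, and we set $d\mu=|x-y|^{-N-sp}dx\,dy$. The space $W^{s,p}_0(\Omega)$ consists of the functions $u\in L^p(\R^N)$ which vanish outside $\Omega$ and satisfy $[u]^p_{s,p}:=\iint_{\R^{2N}}|\hat u|^pd\mu<\infty$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N,s,p,\Omega$, and $a\approx b$ means $cb\le a\le Cb$.

\begin{define}\label{def}
Let $u\in W^{s,p}_{loc}(\Omega)\cap L^{p-1}(\Omega)$ vanish outside $\Omega$ and have a positive lower bound on each compact subset of $\Omega$. It is a subsolution (resp. supersolution) of $(P)$ if
\begin{equation}\label{weak}
\iint_{\R^{2N}}[\hat u]^{p-1}\hat\varphi\,d\mu\le\ (\text{resp.}\ge)\ \int_\Omega Ku^{-\gamma}\varphi\,dx\qquad\text{for all }0\le\varphi\in C_c^\infty(\Omega).
\end{equation}
It vanishes on $\partial\Omega$ if $(u-\epsilon)^+\in W_0^{s,p}(\Omega)$ for all $\epsilon>0$. A weak solution is a sub and supersolution which vanishes on $\partial\Omega$.
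\end{define}

This boundary condition comes from \cite{CMSS}. It is implied by the condition $u^\kappa\in W^{s,p}_0(\Omega)$, $\kappa\ge1$, used in \cite{AGW}. By mollification, \eqref{weak} extends to bounded nonnegative $\varphi\in W_0^{s,p}(\Omega)$ with compact support in $\Omega$.

For $f\in L^\infty(\Omega)$, let $\G f\in W_0^{s,p}(\Omega)$ be the solution of $(S)$. For $0\le f\in L^1_{loc}(\Omega)$ we define the minimal solution
$$\G f=\lim_{n\to\infty}\G(\min\{f,n\})\in[0,\infty].$$
The map $\G$ is order preserving and homogeneous of degree $\frac1{p-1}$. We use two potentials, a linear one and a Wolff potential truncated well inside $\Omega$:
$$\PP f(x)=\int_\Omega\frac{d^s(y)f(y)}{\varrho(x,y)^N}\,dy,\qquad
\WW f(x)=\int_0^{d(x)/32}\Big(t^{sp-N}\int_{B_t(x)}f\,dy\Big)^{\frac1{p-1}}\frac{dt}t .$$
Finally, we set
$$M(f)=\sup_\Omega\big(\WW f/d^s\big)^{p-1}.$$
Note that $M(f)\le C\|d^sf\|_{L^\infty(\Omega)}$.

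\subsection{Main results}
We begin with a comparison principle which needs no condition on the weight.

\begin{thm}\label{T1}
Let $u$ be a subsolution of $(P)$ vanishing on $\partial\Omega$ and let $v$ be a supersolution. Then $u\le v$ a.e. In particular, $(P)$ has at most one weak solution.
\end{thm}

The next two theorems are the core of the paper. In both, $0\le f\in L^1_{loc}(\Omega)$ and $f\not\equiv0$.

\begin{thm}\label{T2}
There is $\eta=\eta(p)\in(0,p-1)$ such that $w=\G f/d^s$ satisfies, everywhere in $\Omega$,
$$c\Big(\frac{\WW f}{d^s}+\big(\PP(w^{\eta+1-p}f)\big)^{\frac1\eta}\Big)\le w\le C\Big(\frac{\WW f}{d^s}+\big(\PP(wf)\big)^{\frac1p}\Big).$$
\end{thm}

When $M(f)$ is finite, these inequalities can be solved for $w$.

\begin{thm}\label{T3}
We have
\begin{equation}\label{add}
M(f)+\Big(\frac{\G f}{d^s}\Big)^{p-1}\approx M(f)+\PP f\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{norm}
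\sup_\Omega\Big(\frac{\G f}{d^s}\Big)^{p-1}\approx M(f)+\sup_{\xi\in\partial\Omega}\int_\Omega\frac{d^s(y)f(y)}{|y-\xi|^N}\,dy .
\end{equation}
If $M(f)<\infty$ then, with constants depending also on $M(f)/\int_\Omega d^sf$,
\begin{equation}\label{main}
\G f(x)\approx d^s(x)\Big(\int_\Omega\frac{d^s(y)f(y)}{(|x-y|+d(x)+d(y))^N}\,dy\Big)^{\frac1{p-1}}\qquad\text{for all }x\in\Omega.
\end{equation}
\end{thm}

Thus $\G f/d^s$ is bounded if and only if the right-hand side of \eqref{norm} is finite. Also, if $d^sf$ is bounded and $u_p$ denotes the solution of $(S)$ with exponent $p$, then $(u_p/d^s)^{p-1}$ is comparable to $u_2/d^s$.

We now return to $(P)$, with any $\gamma\geq 0$, and put $K_\gamma=Kd^{-s\gamma}$. In the remaining statements the constants depend also on $K$ and $\gamma$.

\begin{thm}\label{T4}
\begin{enumerate}
\item[(i)] If $M(K_\gamma)<\infty$, then $(P)$ has a unique weak solution $u$. It belongs to $W^{s,p}_0(\Omega)$ and
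$$u\approx d^s\,(\PP K_\gamma)^{\frac1{p-1+\gamma}}\quad\text{in }\Omega .$$
\item[(ii)] Problem $(P)$ has a weak solution with $u/d^s$ bounded if and only if $M(K_\gamma)<\infty$ and $\PP K_\gamma$ is bounded.
\end{enumerate}
\end{thm}

\begin{thm}\label{T5}
Assume that $d^{s(1-\gamma)}K$ is bounded. Let $u$ be the weak solution of $(P)$ and let
$$\mathcal I(r)=\sup_{\xi\in\partial\Omega}\int_{\Omega\cap B_r(\xi)}\frac{d^{s(1-\gamma)}(y)K(y)}{|y-\xi|^N}\,dy .$$
\begin{enumerate}
\item[(i)] $u\in C^s(\R^N)$ if and only if $\mathcal I(1)<\infty$.
\item[(ii)] $u/d^s$ extends continuously to $\overline\Omega$ if and only if $\mathcal I(r)\to0$ as $r\to0$.
\end{enumerate}
\end{thm}

In particular, we obtain the rates left open in \cite{AGW}.

\begin{cor}\label{C1}
Let $K\approx d^{-\delta}$. If $\delta<s(1-\gamma)$, then $u\approx d^s$, $u\in C^s(\R^N)$ and $u/d^s\in C(\overline\Omega)$. If $\delta=s(1-\gamma)$, then
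$$u\approx d^s\Big(\log\frac{2\diam\Omega}{d}\Big)^{\frac1{p-1+\gamma}}.$$
\end{cor}

\begin{remark}
Estimate \eqref{norm} also settles the endpoint of the Lebesgue scale. By H\"older's inequality in Lorentz spaces, its right-hand side is at most $C\|f\|_{L^{N/s,1}}$. By comparison, the solution of $(S)$ therefore satisfies $|u|\le C\|f\|_{L^{N/s,1}}^{1/(p-1)}d^s$, whatever the sign of $f$. On the other hand, for $\xi\in\partial\Omega$ the function $f=|x-\xi|^{-s}/\log(2\diam\Omega/|x-\xi|)$ lies in $L^{N/s,t}$ for all $t>1$, and $\G f/d^s$ is unbounded.
\end{remark}

\begin{remark}
Theorem \ref{T2} and \eqref{norm} hold for all data, but the explicit formula \eqref{main} does not. If $1+s\le\delta<sp$ and $f=d^{-\delta}$, then $\PP f\equiv\infty$, while $\G f$ is bounded by \cite{AGW}.
\end{remark}

\subsection{Layout of the paper}
Section \ref{S2} contains the proof of Theorem \ref{T1}. In Section \ref{S3} we show that $w^p$ is a subsolution, and $w^\eta$ a supersolution, of linear nonlocal equations in $\Omega$ in which the exterior of $\Omega$ no longer appears. This rests on a strict, two-sided form of the discrete Picone inequality (see \cite{BF} for the usual one) and on test functions of D\'iaz--Sa\'a type \cite{DS}. We then derive local $L^1$ estimates, using the truncations of Boccardo and Gallou\"et \cite{BG} and the interaction between a level set and its complement, as in \cite{Co}. No Sobolev inequality is used there. This matters because the linearized operator has order zero when $sp<p-2$.

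In Section \ref{S4} these estimates give an almost monotone quantity at each boundary point. It replaces the iteration of \cite{KM} and yields both halves of Theorem \ref{T2}. The other results are proved in Section \ref{S5}. The known estimates on which we rely are stated in Appendix \ref{App}.

\section{Comparison principle}\label{S2}
\textbf{Proof of Theorem \ref{T1}:} Fix $\epsilon>0$ and let $U=(u-\epsilon)^+$. Choose $0\le\phi_n\in C_c^\infty(\Omega)$ converging to $U$ in $W_0^{s,p}(\Omega)$ and a.e. Set
$$u_n=u-(U-\phi_n)^+,\qquad\varphi_n=(u_n-v-\epsilon)^+=(\min\{U,\phi_n\}-v)^+ .$$
Then $\varphi_n$ is admissible in \eqref{weak}, and $u>v$ wherever $\varphi_n>0$. Hence
$$\iint([\hat u]^{p-1}-[\hat v]^{p-1})\hat\varphi_n\,d\mu\le0 .$$
The function $\hat\varphi_n$ vanishes outside $X=\{(x,y):\max\{u(x),u(y)\}>\epsilon\}$. On $X$, $|\hat u|$ is at most twice the increment of $(u-\epsilon/2)^+$, so $\hat u\in L^p(X,\mu)$. Since $[u_n-u]_{s,p}\to0$, the norm $\sigma_n$ of $[\hat u_n]^{p-1}-[\hat u]^{p-1}$ in $L^{p/(p-1)}(X,\mu)$ tends to zero. Moreover,
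$$Q_n:=([\hat u_n]^{p-1}-[\hat v]^{p-1})\hat\varphi_n\ge0,\qquad\iint Q_n\,d\mu\le\sigma_n[\varphi_n]_{s,p}.$$
We have $|\hat\varphi_n|\le|\hat u_n-\hat v|$. Thus, where $|\hat\varphi_n|\ge4|\hat u_n|$, we get $|\hat v|\ge\frac34|\hat\varphi_n|$ and $Q_n\ge c|\hat\varphi_n|^p$. It follows that
$$[\varphi_n]_{s,p}^p\le C\|\hat u_n\|^p_{L^p(X,\mu)}+C\sigma_n[\varphi_n]_{s,p}.$$
So $[\varphi_n]_{s,p}$ is bounded and $\iint Q_nd\mu\to0$. Fatou's lemma on $\Omega\times(\R^N\setminus\Omega)$ gives $(u^{p-1}-v^{p-1})(u-v-\epsilon)^+=0$ a.e. Hence $u\le v+\epsilon$, and we let $\epsilon\to0$. \qed

\section{Local estimates for the quotient $u/d^s$}\label{S3}
Put $h=d^s$, which belongs to $W^{s,p}_0(\Omega)$, and $dm=h\,dx$. We call $(u,f)$ a \emph{regular pair} if $f\ge0$, $hf\in L^1(\Omega)$, $u\in W_0^{s,p}(\Omega)$, the quotient $w=u/h$ lies between two positive constants, and
\begin{equation}\label{pair}
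\iint[\hat u]^{p-1}\hat\varphi\,d\mu=\int_\Omega f\varphi\,dx\qquad\text{for all }\varphi\in W_0^{s,p}(\Omega)\text{ with }\varphi/h\text{ bounded}.
\end{equation}
By Proposition \ref{A1}, $(\G f,f)$ is a regular pair if $0\le f\in L^\infty(\Omega)$ and $f\not\equiv0$. We fix a regular pair. No constant in this section depends on the bounds for $w$.

Let $\rho_0$ be as in Proposition \ref{A1}. We take it so small that the level sets $\{d=t\}$, $0<t\le2\rho_0$, are uniformly Lipschitz hypersurfaces. The coarea formula then gives, for every ball $B_R$ of radius $R$, $t\in[0,\rho_0]$, $\epsilon>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{geo}
|\Omega\cap B_R\cap\{|d-t|<\epsilon\}|\le CR^{N-1}\epsilon,\qquad\int_{\Omega\cap B_R}|d-t|^{-\alpha}dx\le C_\alpha R^{N-\alpha}.
\end{equation}
We write $\bar p=\max\{2,p\}$. For every bounded interval $I$ and $t\in\R$,
\begin{equation}\label{int}
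\int_I|t-\tau|^{p-2}d\tau\approx|I|\,\big(\sup_{\tau\in I}|t-\tau|\big)^{p-2}.
\end{equation}
The first lemma is the strict Picone inequality, and it fixes the exponent $\eta$.

\begin{Lem}\label{L1}
There is $\eta=\eta(p)\in(0,p-1)$ such that, for all $\theta\in(0,1)$ and $t>0$,
$$\theta^{-2\eta}\le\Lambda(\theta,t):=\frac{\int_\theta^1|t-\tau|^{p-2}\tau^{-p}\,d\tau}{\int_\theta^1|t-\tau|^{p-2}\,d\tau}\le\theta^{2\eta-p}.$$
\end{Lem}
\begin{proof}
By \eqref{int}, a subinterval of $[\theta,1]$ of relative length $\ell$ carries at least the fraction $c\,\ell^{\bar p-1}$ of the measure $|t-\tau|^{p-2}d\tau$, with $c=c(p)$. The lower half of $[\theta,1]$ thus gives $\Lambda\ge1+c(1-\theta)$. For $\theta\le\frac12$, the subinterval $[\theta,2\theta]$ gives $\Lambda\ge c\,\theta^{-\min\{1,p-1\}}$. Using the second bound for small $\theta$ and the first one otherwise, we get $\Lambda\ge\theta^{-2\eta}$ for $\eta$ small. The substitution $\tau\mapsto\theta/\tau$ shows that $\Lambda(\theta,t)\Lambda(\theta,\theta/t)=\theta^{-p}$, and the upper bound follows.
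\end{proof}

We treat two cases at once:
$$(+)\quad V=w^p,\quad d\nu_+=wf\,dm;\qquad\qquad(-)\quad V=-w^\eta,\quad d\nu_-=w^{\eta+1-p}f\,dm .$$
Let $\Sigma=\{(x,y)\in\Omega\times\Omega:V(x)>V(y)\}$.

\begin{Lem}\label{L2}
In each case there are functions $\vartheta:\Sigma\to(0,\frac12]$ and
\begin{equation}\label{k}
k(x,y)\approx\big(|\hat h(x,y)|+\vartheta(x,y)h(y)\big)^{p-2}|x-y|^{-N-sp}
\end{equation}
with the following property. Let $\psi=\phi\,T(V)$, where $\phi,T\ge0$ are Lipschitz and $\phi=0$ on $\{d\ge\rho_0/2\}$. Set
$$I(x,y)=\hat V(x,y)\big(\psi(x)-(1-\vartheta(x,y))\psi(y)\big)k(x,y).$$
Then
\begin{equation}\label{ineq}
\iint_\Sigma I\,dm\,dm\le\pm\int_\Omega\psi\,d\nu_\pm+C\int_\Omega\psi|V|\,dm .
\end{equation}
\end{Lem}
\begin{proof}
Let $a=p$ in case $(+)$ and $a=\eta$ in case $(-)$. Put $\varphi_1=\psi w^{a+1-p}h$ and $\varphi_2=\psi w^ah$. Each of them is $\phi$ times a $1$-homogeneous Lipschitz function of $(u,h)$, defined on a convex cone containing the range of $(u,h)$. Hence both lie in $W_0^{s,p}(\Omega)$. We test \eqref{pair} with $\varphi_1$, test the equation $(-\Delta)^s_ph=g_0$ of Proposition \ref{A1} with $\varphi_2$, and subtract. Since
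$$\Psi:=u^{p-1}\varphi_1=h^{p-1}\varphi_2=\psi w^ah^p,$$
the pairs with a point outside $\Omega$ cancel. For $x,y\in\Omega$,
$$[\hat u]^{p-1}\hat\varphi_1-[\hat h]^{p-1}\hat\varphi_2=\Psi(x)F(x,y)+\Psi(y)F(y,x),\quad F(x,y)=\Big[1-\frac{u(y)}{u(x)}\Big]^{p-1}-\Big[1-\frac{h(y)}{h(x)}\Big]^{p-1}.$$
This vanishes if $w(x)=w(y)$. Suppose that $\theta=w(y)/w(x)<1$, and let
$$\mathcal J=\int_\theta^1|h(x)-\tau h(y)|^{p-2}d\tau,\qquad\Lambda=\Lambda\big(\theta,h(x)/h(y)\big).$$
The fundamental theorem of calculus gives
$$h^p(x)F(x,y)=(p-1)h(x)h(y)\mathcal J,\qquad h^p(y)F(y,x)=-(p-1)h(x)h(y)\Lambda\mathcal J.$$
Therefore
\begin{equation}\label{id}
2(p-1)\iint_{w(x)>w(y)}\frac{w^a(x)\,\mathcal J\,\big(\psi(x)-\theta^a\Lambda\psi(y)\big)}{|x-y|^{N+sp}}\,dm\,dm=\int\psi\,d\nu_\pm-\int\psi w^ag_0\,dm .
\end{equation}
Set $\vartheta=\min\{1-\theta^\eta,\frac12\}\approx1-\theta$. By \eqref{int},
$$w^a(x)\mathcal J\approx(w^a(x)-w^a(y))(|\hat h|+\vartheta h(y))^{p-2},$$
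and $|\hat h|+\vartheta h(y)\approx|\hat h|+\vartheta h(x)$. If $a=p$, Lemma \ref{L1} gives $\theta^a\Lambda\le1-\vartheta$, and \eqref{ineq} follows. If $a=\eta$, it gives $\theta^a\Lambda\ge(1-\vartheta)^{-1}$. In that case we multiply \eqref{id} by $-1$, exchange $x$ and $y$, and include the factor $(1-\vartheta)^{-1}\in[1,2]$ in $k$.
\end{proof}

Fix $\xi\in\partial\Omega$. For $j\ge0$ let
$$r_j=2^{1-j}\diam\Omega,\qquad D_j=\Omega\cap B_{r_j}(\xi),$$
so that $D_0=\Omega$ and $m(D_j)\approx r_j^{N+s}$. Let $m_j$ be the restriction of $m$ to $D_j$, normalized to be a probability measure. To account for the tails, we define further probability measures by
$$\pi_0=m_0,\qquad\pi_j=(1-q)m_j+q\pi_{j-1},\qquad\text{where }q=2^{-\beta},\quad\beta=s\min\{1,p-1\}.$$
Then $\pi_j\approx\sum_{i\le j}q^{j-i}m_i$ and $m_{j+1}\le Cm_j$. We write $m_j(g)$ and $\pi_j(g)$ for the integrals of $g$.

In the rest of this section $r=r_j\le\rho_0/2$. The error caused by a cutoff at scale $r$ will be bounded by the symmetric kernel
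$$\HH(x,y)=\frac{H(x,y)\min\{1,|x-y|/r\}^2}{|x-y|^{N+sp}},\qquad H(x,y)=\begin{cases}|x-y|^{s(p-2)}&\text{if }p\ge2,\\|\hat h(x,y)|^{p-2}&\text{if }p<2.\end{cases}$$

\begin{Lem}\label{L3}
\begin{enumerate}
\item[(i)] There is $b=b(N,s,p)\in(0,1)$ such that, for all $F,G\ge0$,
$$\int_\Omega\int_{D_j}F(x)G^b(y)\HH(x,y)\,dm(y)\,dm(x)\le Cr^N\pi_j(F)\,m_j(G)^b .$$
\item[(ii)] For $y\in D_j$ we have $\int_{|x-y|\ge r/4}\HH(x,y)\,dm(x)\le Cr^{-s}$.
\item[(iii)] On $\Sigma\cap(D_j\times D_j)$ we have $k\ge k_0$, where $k_0$ is symmetric and $\int_Sk_0(x,y)\,dm(x)\ge c_\kappa r^{-s}$ whenever $y\in D_j$, $S\subset D_j$ and $m_j(S)\ge\kappa>0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) We claim that, for $\tau>1$ close to $1$ and all $x\in\Omega$,
\begin{equation}\label{tau}
\|\HH(x,\cdot)\|_{L^\tau(m_j)}\le Cr^{-N-2s}\Big(\frac r{r+|x-\xi|}\Big)^{N+s+\beta}.
\end{equation}
Note that $dm_j\le Cr^{-N}dy$. If $p\ge2$, the claim follows from $\HH\le|x-y|^{-N-2s}$ when $|x-\xi|\ge2r$, and from $\HH\le r^{-2}|x-y|^{2-2s-N}$ otherwise.

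Let $p<2$ and $y\in D_j$. Then $|\hat h|\ge cr^s$ if $d(x)\ge2r$, and $|\hat h|\ge cr^{s-1}|\hat d|$ if $d(x)<2r$. Take $\tau(2-p)<1$. By \eqref{geo}, for every ball $B_R$ with $R\le4r$,
$$\int_{D_j\cap B_R}H^\tau(x,y)\,dy\le CR^N(r^{s-1}R)^{\tau(p-2)}.$$
If $|x-\xi|\ge2r$, we use this on $B_r(\xi)$ and obtain \eqref{tau}, because $s+\beta=sp$. If $|x-\xi|<2r$, the shell $R/2\le|x-y|<R$ contributes at most $CR^N\big(r^{-N-2s}(R/r)^{p-sp-N}\big)^\tau$ to $\int_{D_j}\HH^\tau dy$. These terms are summable over dyadic $R\le4r$ provided $\tau(N+sp-p)<N$. This proves \eqref{tau}.

Now take $b=1-1/\tau$ and apply H\"older's inequality in $y$. The double integral in (i) is at most
$$Cr^{-s}m_j(G)^b\sum_{i\le j}(r/r_i)^{N+s+\beta}r_i^{N+s}m_i(F)\le Cr^Nm_j(G)^b\,\pi_j(F).$$

(ii) On the shell $R\le|x-y|<2R$, with $R\ge r/4$, we have $d(x),d(y)\le CR$ and $|\hat h|\ge cR^{s-1}|\hat d|$. The integral of $H(\cdot,y)$ over the part of this shell in $\Omega$ is thus at most $CR^{N+s(p-2)}$; for $p<2$ we use \eqref{geo}. So the shell contributes at most $CR^{-s}$, and we sum over dyadic $R$.

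(iii) By \eqref{k} we may take $k_0=cr^{-N-2s}(|\hat d|/r)^{\bar p-2}$. By \eqref{geo}, $m_j(\{|d-d(y)|<\epsilon r\})\le C\epsilon$. Choose $\epsilon$ with $C\epsilon=\kappa/2$ and integrate over the rest of $S$.
\end{proof}

We can now prove the local estimates. The error terms are
$$e_j=r_j^{-N}\nu_+(D_j)+r_j^s\,m_j(|V|)\ \text{ in case }(+),\qquad e_j=r_j^s\,m_j(|V|)\ \text{ in case }(-).$$

\begin{pro}\label{P1}
Let $r_j\le\rho_0/2$, $l\in\R$ and $\kappa\in(0,\frac12]$.
\begin{enumerate}
\item[(a)] If $m_j(\{V>l\})\le\kappa$ then, with $C$ independent of $\kappa$,
$$m_{j+1}\big((V-l)^+\big)\le C\kappa^{b/2}\,\pi_j\big((V-l)^+\big)+Ce_j .$$
\item[(b)] If $m_{j+1}(\{V\ge l\})\ge\kappa$, then $m_j\big((l-V)^+\big)\le C_\kappa\big(\pi_j((V-l)^+)+e_j\big)$.
\item[(c)] In case $(-)$, $r_j^{-N}\nu_-(D_{j+1})\le C\big(\pi_j((V-l)^+)+m_j(|V-l|)+e_j\big)$.
\end{enumerate}
\end{pro}
\begin{proof}
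Let $0\le\zeta\le1$ be $\frac4r$-Lipschitz, equal to $1$ on $B_{r/2}(\xi)$ and to $0$ outside $B_{3r/4}(\xi)$. We use Lemma \ref{L2} with $\psi=\zeta^{\bar p}T(V)$, where $T$ is nondecreasing. Write $T_x=T(V(x))$ and $I^-=\max\{-I,0\}$.

\textbf{Step 1: the negative part of $I$.} Suppose that $I(x,y)<0$. Then $T_x\ge T_y>0$ and $\zeta(y)>\zeta(x)$, so $|y-\xi|<3r/4$. Put $\omega=1-\zeta^{\bar p}(x)/\zeta^{\bar p}(y)$. Then $\zeta(y)\omega\le C\min\{1,|x-y|/r\}$, and $I<0$ means that $(1-\omega)T_x<(1-\vartheta)T_y$. Consequently
$$\vartheta<\omega,\qquad T_x-T_y<\omega T_x,\qquad I^-\le\hat V\,\zeta^{\bar p}(y)\,\omega\,T_y\,k .$$
Next, $\zeta^{\bar p}(y)\omega^2k\le C\HH$. For $p<2$ this is immediate from \eqref{k}. For $p\ge2$ it follows from
$$\zeta(y)\big(|\hat h|+\vartheta h(y)\big)\le|x-y|^s+\zeta(y)\omega r^s\le C|x-y|^s.$$
Hence, at such a pair,
\begin{equation}\label{bad}
\hat V\le\Gamma\,(T_x-T_y)\quad\Longrightarrow\quad I^-\le C\,\Gamma\,T_xT_y\,\HH .
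\end{equation}
We build $T$ from $\Theta(z)=\int_0^zb(1+|t|)^{-1-b}dt\in(-1,1)$. For $z>z'$,
\begin{equation}\label{theta}
z-z'\le C\big(1+\max\{|z|,|z'|\}\big)\big(1+\min\{|z|,|z'|\}\big)^b\big(\Theta(z)-\Theta(z')\big).
\end{equation}
To see this, integrate $\Theta'$ over the subinterval of $[z',z]$ of length $\min\{z-z',1+|z|,1+|z'|\}$ which contains the endpoint of smaller modulus.

\textbf{Step 2: a Caccioppoli inequality.} Let $l'\in\R$, $\lambda>0$, $g=(V-l')^+$ and $T(V)=\Theta(g/\lambda)$. Since $(1+z)\Theta(z)\le2z$ for $z\ge0$, \eqref{bad} and \eqref{theta} give
$$I^-\le Cg(x)\,G^b(y)\,\chi_{D_j}(y)\,\HH,\qquad G=\chi_{\{g>0\}}+g/\lambda .$$
Of the pairs with $I\ge0$ we keep in \eqref{ineq} only those with $x\in D_{j+1}$, $y\in D_j$ and $g(y)=0$. Lemma \ref{L3}(i) yields
\begin{equation}\label{cacc}
\int_{D_{j+1}}\int_{D_j\cap\{V\le l'\}}\Theta\Big(\frac{g(x)}\lambda\Big)\hat Vk_0\,dm(y)\,dm(x)\le Cr^N\Big[\pi_j(g)\Big(m_j(\{g>0\})+\frac{m_j(g)}\lambda\Big)^b+e_j\Big].
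\end{equation}

\textbf{Step 3: proof of (a).} Take $l'=l$. We may assume that $\pi_j(g)>0$, and we choose $\lambda=\kappa^{-1/2}\pi_j(g)$. The set $\{V\le l\}$ has $m_j$-measure at least $\frac12$, and $\hat V\ge g(x)$ in \eqref{cacc} when $g(x)>0$. Integrating in $y$ by Lemma \ref{L3}(iii), we get
$$m_{j+1}(g\chi_{\{g>\lambda\}})\le C\kappa^{b/2}\pi_j(g)+Ce_j .$$
The remaining part satisfies $m_{j+1}(g\chi_{\{g\le\lambda\}})\le C\kappa\lambda=C\kappa^{1/2}\pi_j(g)$.

\textbf{Step 4: proof of (b).} Take $\lambda>\pi_j((V-l)^+)$ and $l'=l-\lambda$, so that $\pi_j(g)\le2\lambda$. We restrict \eqref{cacc} to the points $x$ with $V(x)\ge l$. There $\Theta(g/\lambda)\ge\Theta(1)$ and $\hat V\ge l-V(y)$. Integrating in $x$ by Lemma \ref{L3}(iii) gives
$$m_j\big((l-V)\chi_{\{V\le l-\lambda\}}\big)\le C_\kappa(\lambda+e_j).$$
The rest of $m_j((l-V)^+)$ is at most $\lambda$. Now let $\lambda$ decrease to $\pi_j((V-l)^+)$.

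\textbf{Step 5: proof of (c).} Take $\lambda>m_j(|V-l|)$ and $T(V)=2+\Theta((V-l)/\lambda)\in[1,3]$. By \eqref{ineq},
$$\nu_-(D_{j+1})\le\iint_\Sigma I^-dm\,dm+Cr^Ne_j .$$
Let $Y=(1+|V-l|/\lambda)\chi_{D_j}$, so that $\pi_j(Y)\le m_j(Y)\le2$. If $x\in D_j$, then \eqref{bad} and \eqref{theta} give
$$I^-\le C\lambda\big(Y(x)Y^b(y)+Y(y)Y^b(x)\big)\HH .$$
By Lemma \ref{L3}(i), these pairs contribute at most $C\lambda r^N$. If $x\notin D_j$ and $I<0$, then $y\in D_j$ and $|x-y|\ge r/4$. Hence $k\le C\HH$ and
$$I^-\le C\big((V(x)-l)^++|V(y)-l|\big)\HH .$$
We bound the first term by Lemma \ref{L3}(i) with $G=1$, and the second by Lemma \ref{L3}(ii). Finally, we let $\lambda$ decrease to $m_j(|V-l|)$.
\end{proof}

\section{Potential estimates up to the boundary}\label{S4}
Given $x\in\Omega$, let $\xi$ be a nearest boundary point and define $J\ge0$ by $r_J/4\le d(x)<r_J/2$. Since $\varrho(x,y)\approx d(x)+|y-\xi|$, every measure $\nu\geq 0$ on $\Omega$ satisfies
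\begin{equation}\label{dyad}
\int_\Omega\frac{d\nu(y)}{\varrho(x,y)^N}\approx\sum_{j=0}^Jr_j^{-N}\nu(D_j).
\end{equation}
The ball $B^x=B_{d(x)/32}(x)$ lies in $D_J$, and $m_J(B^x)\ge c_0$ for some $c_0>0$ independent of $x$.

We fix $\kappa\le c_0/2$ so small that $C\kappa^{b/2}\le\frac12$ in Proposition \ref{P1}(a), and we put $A=((1-q)\kappa)^{-1}$. For a regular pair and any $\xi\in\partial\Omega$, define
$$U_j=\min_{l\in\R}\big\{l+A\,\pi_j((V-l)^+)\big\}.$$
This is the formula of Rockafellar and Uryasev \cite{RU} for the mean of the top fraction $1/A$ of the values of $V$. Clearly $\pi_j(V)\le U_j$. By convexity, the minimum is attained at a level $l_j$ with
\begin{equation}\label{quant}
\pi_j(\{V>l_j\})\le1/A\le\pi_j(\{V\ge l_j\}).
\end{equation}
In particular, $m_j(\{V>l_j\})\le\kappa$. We set $E_j=\pi_j((V-l_j)^+)$, so that $U_j=l_j+AE_j$.

\begin{Lem}\label{L4}
If $r_j\le\rho_0/2$, then in both cases $U_{j+1}\le U_j-cE_j+Ce_j$.
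\end{Lem}
\begin{proof}
By Proposition \ref{P1}(a), $\pi_{j+1}((V-l_j)^+)\le qE_j+(1-q)(\frac12E_j+Ce_j)$. It remains to take $l=l_j$ in the definition of $U_{j+1}$.
\end{proof}

In case $(-)$ we write $Z=w^\eta$, $z_j=-l_j>0$ and $L_j=-U_j=z_j-AE_j$. The choice $l=0$ shows that $L_j\ge0$.

\begin{Lem}\label{L5}
There is $j_0=j_0(N,s,p,\Omega)$, with $r_{j_0}\le\rho_0/2$, such that in case $(-)$, for $j,J\ge j_0$,
\begin{equation}\label{osc}
m_j(|Z-z_j|)+r_j^{-N}\nu_-(D_{j+1})\le C(E_j+r_j^sz_j),
\end{equation}
\begin{equation}\label{sum}
\sum_{j=j_0}^{J-1}(E_j+r_j^sz_j)\le CL_J .
\end{equation}
\end{Lem}
\begin{proof}
Fix $n_0$ with $q^{n_0}\le\frac1{2A}$, and let $j$ be large. By \eqref{quant} and the definition of $\pi_j$, there is $i$ with $j-n_0\le i<j$ and $m_{i+1}(\{Z\le z_j\})\ge\frac1{2A}$. Since $\pi_i\le q^{-n_0}\pi_j$, Proposition \ref{P1}(b) gives
$$m_i((Z-z_j)^+)\le CE_j+Cr_j^s\big(z_j+m_i((Z-z_j)^+)\big).$$
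For large $j$ the last term is absorbed. As $m_j\le Cm_i$ and $m_j((z_j-Z)^+)\le CE_j$, this bounds the first term in \eqref{osc}. Since $E_j\le z_j$, it follows that $m_j(Z)\le Cz_j$, and so $e_j\le Cr_j^sz_j$. The second term in \eqref{osc} is now bounded by Proposition \ref{P1}(c).

Next, Lemma \ref{L4} and $z_j=L_j+AE_j$ give, for large $j$,
$$L_{j+1}\ge(1-Cr_j^s)L_j+\tfrac c2E_j .$$
Because $\sum r_j^s<\infty$, we first get $L_j\le CL_J$ for $j_0\le j\le J$. Summing over $j$ then gives \eqref{sum}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}:} It suffices to treat bounded $f$. Indeed, the quotients $w_n$ corresponding to $\min\{f,n\}$ increase to $w$, so $w_n\le w$ and $w_n^{\eta+1-p}\ge w^{\eta+1-p}$, and both inequalities pass to the limit by monotone convergence. So let $f$ be bounded, $u=\G f$, and let $x,\xi,J$ be as in \eqref{dyad}.

\textbf{Upper bound.} We use case $(+)$. Put $S=\PP(wf)(x)$, which is comparable to $\sum_{j\le J}r_j^{-N}\nu_+(D_j)$. Since $\int_{\R^N\setminus\Omega}|y-z|^{-N-sp}dz\ge cd^{-sp}(y)$, we have
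$$\int_\Omega V\,dm\le C\int_\Omega\frac{u^p}{d^{sp}}\,dy\le C[u]_{s,p}^p=C\nu_+(\Omega)\le CS .$$
Hence $U_j\le A\pi_j(V)\le CS$ for $j\le j_0$. For $j\ge j_0$, Lemma \ref{L4} and $m_j(V)\le CU_j$ give
$$U_{j+1}\le(1+Cr_j^s)U_j+Cr_j^{-N}\nu_+(D_j).$$
Therefore $m_j(w^p)\le CU_j\le CS$ for all $j\le J$, and so $\int_{D_j}u^p\,dy\le Cr_j^{N+sp}S$. It follows that $\fint_{B^x}u^p\le Cd^{sp}(x)S$. By H\"older's inequality it also follows that
$$\Tail(u;x)^{p-1}\le Cd^{sp}(x)\sum_{j\le J}r_j^{-N-sp}\int_{D_j}u^{p-1}dy\le Cd^{sp}(x)S^{\frac{p-1}p}\sum_{j\le J}r_j^{-s}\le C\big(d^s(x)S^{\frac1p}\big)^{p-1}.$$
The upper bound is now a consequence of \eqref{wolff}.

\textbf{Lower bound.} By \eqref{wolff}, $\WW f\le Cu$. In view of \eqref{dyad}, it remains to show that
\begin{equation}\label{goal}
\sum_{j\le J}r_j^{-N}\nu_-(D_j)\le CZ(x).
\end{equation}
We use case $(-)$. Since $m_J(\{Z<z_J\})\le c_0/2$, we have $Z\ge z_J$ on at least half of $B^x$ with respect to $m$. The weak Harnack inequality \eqref{wh} then gives $L_J\le z_J\le C\inf_{B^x}Z$. By Lemma \ref{L5},
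\begin{equation}\label{small}
\sum_{j_0<j\le J}r_j^{-N}\nu_-(D_j)\le C\inf_{B^x}Z .
\end{equation}
The terms with $j\le j_0$ are at most $C\nu_-(\Omega)$. So \eqref{goal} will follow from
\begin{equation}\label{top}
\nu_-(\Omega)\le C\inf_\Omega Z .
\end{equation}

To prove \eqref{top}, let $B\Subset\Omega$ be a ball, $v=\G\chi_B$ and $t=\inf_Bu/\sup v$. The function $(tv-u)^+$ vanishes on $B$. Testing the equations of $tv$ and $u$ with it shows that $u\ge tv$. By Proposition \ref{A1},
\begin{equation}\label{hopf}
\inf_BZ\le C_B\inf_\Omega Z .
\end{equation}
Cover $\partial\Omega$ by finitely many balls $B_{r_{j_0+1}}(\xi_i)$, $\xi_i\in\partial\Omega$. We apply \eqref{small} at the point at distance $r_{j_0+1}/4$ from $\xi_i$ along the inner normal, and then \eqref{hopf}. This shows that each of these balls has $\nu_-$-measure at most $C\inf_\Omega Z$.

The rest of $\Omega$ is compact, and we cover it by finitely many balls $B=B_{d(x_i)/256}(x_i)$. For every $y\in B$ we have $B\subset B_{d(y)/64}(y)$, so $\int_Bf\le C\,\WW f(y)^{p-1}\le Cu^{p-1}(y)$. Since $\eta+1-p<0$, this gives $\nu_-(B)\le C\inf_BZ$. Using \eqref{hopf} again, we obtain \eqref{top}. Both coverings depend only on $N,s,p,\Omega$. \qed

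\section{Boundary behavior and H\"older regularity}\label{S5}
We first collect some properties of $\PP$. The first inequality in \eqref{iter} is of a type used by Grigor'yan and Verbitsky \cite{GV}.

\begin{Lem}\label{L6}
Let $M=M(f)<\infty$ and $\Phi=M+\PP f$. For $\epsilon\in(0,1)$ and $a\ge0$,
\begin{equation}\label{schur}
\PP(d^{-\epsilon}f)\le C_\epsilon Md^{-\epsilon},
\end{equation}
\begin{equation}\label{iter}
c_a(\PP f)^{a+1}\le\PP\big((\PP f)^af\big)\le\PP(\Phi^af)\le C_a\Phi^a\,\PP f .
\end{equation}
In particular, $d^{s-\epsilon}f\in L^1(\Omega)$ and $\PP f\le C_\epsilon Md^{-\epsilon}$.
\end{Lem}
\begin{proof}
Let $d\sigma=d^sf\,dy$. The definition of $M$ gives $\sigma(B_{d(z)/64}(z))\le CMd^N(z)$ for all $z\in\Omega$. On each such ball, $d$ and $\varrho(x,\cdot)$ vary by bounded factors. Hence, by a Whitney covering, \eqref{dyad} and \eqref{geo},
$$\PP(d^{-\epsilon}f)(x)\le CM\int_\Omega\frac{d^{-\epsilon}(y)}{\varrho(x,y)^N}\,dy\le C_\epsilon M\sum_{j\le J}r_j^{-\epsilon}.$$
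This proves \eqref{schur}.

The operator $\mathcal Tg=\PP(gf)$ has the symmetric kernel $\varrho^{-N}$ with respect to $\sigma$. By \eqref{schur} and Schur's test, its norm on $L^a(\sigma)$ is at most $C_aM$ for $1<a<\infty$. Fix $x$ and let $S_i=\{\varrho(x,\cdot)<2^i\}$, $i\in\mathbb Z$. Since $\varrho$ satisfies the triangle inequality,
$$\PP f(y)\le2^N\PP f(x)+\mathcal T\chi_{S_{i+1}}(y)\qquad\text{for }y\in S_i .$$
Splitting $\Omega$ into the sets $S_i\setminus S_{i-1}$, we get for $a>1$
$$\PP(\Phi^af)(x)\le C_a\Phi^a(x)\PP f(x)+C_aM^a\sum_i2^{-iN}\sigma(S_{i+1})\le C_a\Phi^a(x)\PP f(x).$$
The case $a\le1$ follows from the case $a=2$ by Jensen's inequality.

Finally, let $d\sigma_x=\varrho(x,\cdot)^{-N}d\sigma$, a measure of total mass $\PP f(x)$. Put $F(y)=\sigma_x(\{z:\varrho(x,z)\ge\varrho(x,y)\})$. The triangle inequality gives $\PP f(y)\ge2^{-N}F(y)$. Moreover $\sigma_x(\{F\le t\})\le t$ for all $t\ge0$, so $\int F^ad\sigma_x\ge\PP f(x)^{a+1}/(a+1)$. This is the first inequality in \eqref{iter}.
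\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}:} By Theorem \ref{T2}, $M(f)\le C\sup w^{p-1}$. So there is nothing to prove if $M=M(f)$ is infinite, and we assume that it is finite.

For bounded $f$, the number $\lambda=\sup w\Phi^{-1/(p-1)}$ is finite. Theorem \ref{T2} and \eqref{iter} with $a=\frac1{p-1}$ give $\lambda\le C(1+\lambda^{1/p})$. Hence
\begin{equation}\label{up}
w^{p-1}\le C\Phi ,
\end{equation}
and this extends to general $f$ by truncation.

Now let $a=1-\frac\eta{p-1}>0$. By Theorem \ref{T2}, \eqref{up}, the Cauchy--Schwarz inequality and \eqref{iter},
\begin{equation}\label{low}
w^\eta\ge c\,\PP(\Phi^{-a}f)\ge c\,\frac{(\PP f)^2}{\PP(\Phi^af)}\ge c\,\Phi^{\frac\eta{p-1}}\,\frac{\PP f}{\Phi}.
\end{equation}
Thus $w^{p-1}\ge c\Phi$ wherever $\PP f\ge M$. Together with \eqref{up}, this proves \eqref{add}. Since $\PP f\ge c\int_\Omega d^sf$, the ratio $\PP f/\Phi$ is bounded below in terms of $M/\int_\Omega d^sf$. So \eqref{up} and \eqref{low} also give \eqref{main}.

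Finally,
\begin{equation}\label{supP}
\sup_\Omega\PP f\approx\sup_{\xi\in\partial\Omega}\int_\Omega\frac{d^s(y)f(y)}{|y-\xi|^N}\,dy .
\end{equation}
One inequality holds because $\varrho(x,y)\ge|y-\xi|$ when $\xi$ is a nearest boundary point to $x$. The other follows from Fatou's lemma as $x\to\xi$. Now \eqref{norm} follows from \eqref{add}, \eqref{supP} and $M\le C\sup w^{p-1}$. \qed

\medskip
From here on, constants may depend on $K$ and $\gamma$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T4}:} (i) As in \cite{CMSS}, let $0\le u_n\in W^{s,p}_0(\Omega)$ solve
$$(-\Delta)^s_pu_n=f_n:=\min\{K,n\}\,(u_n+\tfrac1n)^{-\gamma}.$$
These functions are obtained by minimizing a convex functional. Testing with $(u_n-u_{n+1})^+$ shows that they increase with $n$. By Proposition \ref{A1}, $u_n\ge u_1\ge cd^s$, so $f_n\le CK_\gamma$. Theorem \ref{T3} and Lemma \ref{L6} give $u_n\le C\G K_\gamma\le Cd^{s-1/2}$, and
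$$[u_n]^p_{s,p}=\int_\Omega f_nu_n\,dx\le C\int_\Omega d^{s-1/2}K_\gamma\,dx<\infty .$$
Hence $u=\lim u_n$ belongs to $W_0^{s,p}(\Omega)$, and $[\hat u_n]^{p-1}\rightharpoonup[\hat u]^{p-1}$ in $L^{p/(p-1)}(\mu)$. By dominated convergence, \eqref{pair} holds with $f=Ku^{-\gamma}\le CK_\gamma$. So $u$ is a weak solution of $(P)$, and it is unique by Theorem \ref{T1}.

The same construction, with exponent $0$ and weight $f$, produces $\G f$. By uniqueness, $u=\G f$. Therefore \eqref{main} gives $w^{p-1}\approx\PP f$ for $w=u/d^s$. Since $K_\gamma=w^\gamma f$ and $M(f)+\PP f\approx\PP f$, we conclude from \eqref{iter} that
$$\PP K_\gamma\approx\PP\big((\PP f)^{\frac\gamma{p-1}}f\big)\approx(\PP f)^{1+\frac\gamma{p-1}}\approx w^{p-1+\gamma}.$$

(ii) Sufficiency follows from (i). Conversely, if $u\le Cd^s$ is a weak solution, then $Ku^{-\gamma}\ge cK_\gamma$. Theorem \ref{T1} with exponent $0$ gives $\G(\min\{cK_\gamma,n\})\le u$ for all $n$. So $\G K_\gamma\le Cd^s$, and we apply \eqref{norm} and \eqref{supP}. \qed

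\medskip
\noindent\textbf{Proof of Theorem \ref{T5}:} Here $M(K_\gamma)<\infty$ and $f=Ku^{-\gamma}\le Cd^{-s}$. By Theorem \ref{T4} and \eqref{supP}, $w=u/d^s$ is bounded if and only if $\mathcal I(1)<\infty$.

(i) If $u\in C^s(\R^N)$, then $w$ is bounded. Conversely, let $u\le Cd^s$. Then $\Tail(u;x)\le Cd^s(x)$, and Proposition \ref{A3} gives $|u(x)-u(y)|\le C|x-y|^s$ for $|x-y|\le cd(x)$. For the other pairs, this inequality follows directly from $u\le Cd^s$.

(ii) Either condition implies that $w$ is bounded. So we may assume that $(u,f)$ is a regular pair and $u\in C^s(\R^N)$. Then $d\nu_\pm\approx d^{s(1-\gamma)}K\,dx$, and
\begin{equation}\label{kato}
\mathcal I(r_j)\approx\sup_{\xi\in\partial\Omega}\sum_{i\ge j}r_i^{-N}\nu_\pm(D_i).
\end{equation}

Suppose first that $w\in C(\overline\Omega)$. Since
$$Z(\xi)-A\pi_j(|Z-Z(\xi)|)\le L_j\le\pi_j(Z),$$
we have $L_j\to Z(\xi)$ uniformly in $\xi$. By Lemma \ref{L4}, $\sum_{i\ge j}E_i\le C(Z(\xi)-L_j)+Cr_j^s$, which tends to zero uniformly. Now \eqref{osc} and \eqref{kato} give $\mathcal I(r)\to0$.

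Suppose next that $\mathcal I(r)\to0$, and fix $\xi\in\partial\Omega$. By Lemma \ref{L5}, $E_j\to0$ and $m_j(|Z-z_j|)\to0$. Since $m_{j+1}\le Cm_j$, we get $z_{j+1}-z_j\to0$. As $Z$ is bounded, it follows that $\pi_j(|Z-z_j|)\to0$. Given $\epsilon>0$, fix $j\ge j_0$ and $z=z_j$ such that
$$\pi_j(|Z-z|)+r_j^s+\mathcal I(r_j)<\epsilon .$$
With $j$ and $z$ fixed, this inequality remains true for all centers $\xi'\in\partial\Omega$ close to $\xi$. For such centers, $U_j\le z^{p/\eta}+C\epsilon$ in case $(+)$, and $U_j\le-z+C\epsilon$ in case $(-)$. By Lemma \ref{L4} and \eqref{kato}, the same bounds hold for all $J\ge j$, with a larger $C$. Thus
$$\pi_J(Z^{p/\eta})\le z^{p/\eta}+C\epsilon,\qquad\pi_J(Z)\ge z-C\epsilon .$$
The function $t^{p/\eta}$ is uniformly convex on $[\inf Z,\sup Z]$, so $\pi_J(|Z-z|^2)\le C\epsilon$. Hence $\fint_{B^x}|Z-z|^2\le C\epsilon$ for all $x\in\Omega$ close to $\xi$. On $B^x$ we have $|Z(y)-Z(x)|\le C(|x-y|/d(x))^s$, and therefore $|Z(x)-z|\le C\epsilon^{s/(N+2s)}$. So $Z$ has a limit at every boundary point, and $w$ extends continuously to $\overline\Omega$. \qed

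\medskip
\noindent\textbf{Proof of Corollary \ref{C1}:} Put $\alpha=s(1-\gamma)-\delta\ge0$. By \eqref{dyad}, $\PP K_\gamma(x)\approx\sum_{j\le J}r_j^\alpha$. If $\alpha>0$, this is comparable to $1$, and $\mathcal I(r)\le Cr^\alpha$. If $\alpha=0$, it is comparable to $\log(r_0/d(x))$. The claims follow from Theorems \ref{T4} and \ref{T5}. \qed

\appendix
\section{Appendix}\label{App}
We state the known results used above. For $x\in\Omega$, recall that $B^x=B_{d(x)/32}(x)$ and set
$$\Tail(u;x)=\Big(d^{sp}(x)\int_{\R^N\setminus B^x}\frac{|u(y)|^{p-1}}{|x-y|^{N+sp}}\,dy\Big)^{\frac1{p-1}}.$$

\begin{pro}[{\cite[Theorems 1.1, 3.6 and 4.4]{IMS}, \cite[Theorem 1.5]{DQ}; see also \cite{IM}}]\label{A1}
There are $\rho_0>0$ and a bounded function $g_0$ such that $(-\Delta)^s_pd^s=g_0$ weakly in $\{0<d<\rho_0\}$. If $0\le f\in L^\infty(\Omega)$ and $f\not\equiv0$, then $\G f$ is continuous and $\G f/d^s$ lies between two positive constants, which depend on $f$.
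\end{pro}

\begin{pro}[\cite{KMS,KLL,DKP}]\label{A2}
Let $0\le f\in L^\infty(\Omega)$, $u=\G f$ and $x\in\Omega$. Then
\begin{equation}\label{wolff}
c\,\WW f(x)\le u(x)\le C\Big(\WW f(x)+\Big(\fint_{B^x}u^p\Big)^{\frac1p}+\Tail(u;x)\Big),
\end{equation}
\begin{equation}\label{wh}
\Big(\fint_{B^x}u^{p-1}\Big)^{\frac1{p-1}}\le C\inf_{B^x}u .
\end{equation}
\end{pro}

The interior Wolff estimates \eqref{wolff} are proved in \cite{KMS} for $p>2-\frac sN$ and in \cite{KLL} without this restriction. The weak Harnack inequality \eqref{wh} is from \cite{DKP}. These local results are often stated for $sp<N$. The general case follows by regarding $u$ as a function on $\R^{N'}$, $N'>sp$, which is independent of the additional variables.

\begin{pro}[{\cite[Theorem 1.4]{BLS}, \cite[Theorem 1.2]{GL}}]\label{A3}
Let $u\in W_0^{s,p}(\Omega)\cap L^\infty(\Omega)$ solve $(-\Delta)^s_pu=f$ locally in $\Omega$, with $f\in L^\infty_{loc}(\Omega)$. Let $x\in\Omega$ and $B=B_{d(x)/2}(x)$. Then
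$$d^s(x)\,[u]_{C^s(B_{cd(x)}(x))}\le C\Big(\|u\|_{L^\infty(B)}+\Tail(u;x)+\big(d^{sp}(x)\|f\|_{L^\infty(B)}\big)^{\frac1{p-1}}\Big).$$
\end{pro}

\end{document}
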